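\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\gate}{\mathfrak g}
\newcommand{\Stab}{\operatorname{Stab}}

\title[Embeddings between quotients of mapping class groups]{Quasi-isometric embeddings between quotients of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
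We prove that every quasi-isometric embedding of a random quotient of a mapping class group into itself is close to a left multiplication, and that every injection of a finite-index subgroup is a conjugation. Two such quotients are quasi-isometric only if they have the same kernel. We also prove quasi-isometric rigidity for all sufficiently deep Dehn fillings of hierarchically hyperbolically embedded subgroups, with no assumption on the filled subgroup. Hence every finitely generated group is an undistorted subgroup of a quasi-isometrically rigid quotient.

These results strengthen theorems of Mangioni. His lower bound on translation lengths is replaced by the condition that the kernel acts freely on curves, and his hierarchically hyperbolic structure is only needed in a relative form. It cannot be dropped: there are kernels of arbitrarily large translation length whose quotients are not quasi-isometrically rigid, and others whose quotients are not co-Hopfian. This settles a question of Behrstock.
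\end{abstract}

\maketitle

\section*{Introduction}
Automorphisms of the curve graph and quasi-isometries of the mapping class group are induced by mapping classes \cite{Iva,BKMM}. Both statements remain true without surjectivity: Shackleton classified locally injective maps of curve graphs and injections of finite-index subgroups \cite{Sha}, and Bowditch classified quasi-isometric embeddings \cite{Bow18}.

Mangioni \cite{Man} extended the surjective statements to random quotients. More generally, he treated quotients whose kernel moves every curve a distance at least $9$ and which have a \emph{surface-inherited} hierarchically hyperbolic structure. He also recorded a question of Behrstock on injections of finite-index subgroups \cite[Question 7]{Man}. In this paper we remove surjectivity, weaken both hypotheses, and show that the structural one cannot be omitted.

Throughout, $S$ and $S'$ are connected orientable surfaces of finite type whose complexity $\xi$ is at least $4$, as in the main theorems of \cite{Man}. Homeomorphic surfaces are identified once and for all. We write $\Gamma,\Gamma'$ for the extended mapping class groups and $\C S,\C S'$ for the curve graphs.

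\subsection*{Rigidity results}
A \emph{random quotient} of $\Gamma$ is obtained by killing the $n$th steps of a fixed number of independent random walks, driven by permissible measures \cite[Definition 6.6]{Man}. An example of a permissible measure is the uniform measure on a finite symmetric generating set.

\begin{thmintro}[Random quotients]\label{A}
Let $G=\Gamma/N$ and $G'=\Gamma'/N'$ be random quotients, possibly the same one, with $\xi(S')\le\xi(S)$. The following hold with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item If $f\colon G\to G'$ is a quasi-isometric embedding, then $S=S'$, $N=N'$, and $f$ is at bounded distance from a left multiplication.
\item If $\phi$ is an injective homomorphism from a finite-index subgroup of $G$ to $G'$, then $S=S'$, $N=N'$, and $\phi$ is the restriction of an inner automorphism.
\end{enumerate}
\end{thmintro}

Call a finitely generated group \emph{strongly rigid} if, for every $L$, its $(L,L)$-quasi-isometries lie at uniformly bounded distance from left multiplications, and every finitely generated group quasi-isometric to it maps to it with finite kernel and finite-index image.

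\begin{thmintro}[Dehn fillings]\label{B}
Let $H\le\Gamma$ be hierarchically hyperbolically embedded. For every sufficiently deep $M\unlhd H$, the group $\Gamma/\langle\langle M\rangle\rangle$ is strongly rigid. Consequently, every finitely generated group $\Delta$ is an undistorted subgroup of a strongly rigid quotient of $\Gamma$, which is finitely presented if $\Delta$ is.
\end{thmintro}

In \cite{Man} the first assertion is proved when $H/M$ is hyperbolic.

\subsection*{Covering quotients}
For $N\unlhd\Gamma$, we call $\Gamma/N$ a \emph{covering quotient} if no non-trivial element of $N$ fixes a curve. This holds whenever $N$ is purely pseudo-Anosov, and it is exactly the condition for $\C S\to\C S/N$ to be a covering. In the next three theorems $G=\Gamma/N$ and $G'=\Gamma'/N'$ are covering quotients with $\xi(S')\le\xi(S)$.

\begin{thmintro}[Combinatorial rigidity]\label{C}
Let $\phi\colon\C S/N\to\C S'/N'$ be a simplicial map which is injective on stars. Then $S=S'$, $N\le N'$, and $\phi$ is the natural projection followed by an element of $G'$. In particular $\operatorname{Aut}(\C S/N)=G$.
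\end{thmintro}

A \emph{relative surface-inherited structure} (Definition~\ref{def:structure}) has the $N$-orbits of subsurfaces among its domains. It may also have \emph{peripheral} domains, whose coordinate spaces are arbitrary. If there are none, we call the structure \emph{absolute}. The structures of \cite[Convention 4.1]{Man} are absolute.

\begin{thmintro}[Quasi-isometric rigidity]\label{D}
Suppose that $G$ and $G'$ have relative surface-inherited structures. For every $L$ there is $C$ such that every $(L,L)$-quasi-isometric embedding $f\colon G\to G'$ satisfies one of the following.
\begin{enumerate}
\item $f(G)$ lies in the $C$-neighbourhood of the product region of a peripheral domain.
\item $S=S'$, $N=N'$, and $f$ is within distance $C$ of a left multiplication.
\end{enumerate}
Quasi-isometries always satisfy (2). In particular $G$ is strongly rigid.
\end{thmintro}

\begin{thmintro}[Algebraic rigidity]\label{E}
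Suppose that $G$ has a relative surface-inherited structure.
\begin{enumerate}
\item Every isomorphism between finite-index subgroups of $G$ is the conjugation by a unique element of $G$.
\item Suppose that $G'$ has an absolute structure, and let $\phi$ be an injective homomorphism from a finite-index subgroup of $G$ to $G'$. Then $S=S'$, $N=N'$, and $\phi$ is a conjugation.
\end{enumerate}
\end{thmintro}

One would like these two theorems to hold under a condition on translation lengths alone, as Theorem~\ref{C} does. They do not.

\begin{thmintro}[Failure of rigidity]\label{F}
For every $D$ there are $N_1,N_2\unlhd\Gamma$, whose non-trivial elements move every curve a distance at least $D$, such that the groups $\Gamma/N_i$ are finitely presented and:
\begin{enumerate}
\item $\Gamma/N_1$ has a quasi-isometry at infinite distance from all left multiplications, and it is quasi-isometric to a group with which it is not weakly commensurable;
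\item $\Gamma/N_2$ is isomorphic to one of its subgroups of infinite index.
\end{enumerate}
\end{thmintro}

Weak commensurability is the equivalence relation generated by passing to finite-index subgroups and to quotients by finite normal subgroups.

Behrstock asked whether large translation length forces all injections of finite-index subgroups to be inner. By Theorem~\ref{F} the answer is no. By Theorem~\ref{E} it is yes for the quotients satisfying \cite[Convention 4.1]{Man}, which include random quotients.

\subsection*{Sketch of proofs}
For Theorem~\ref{D} we study maps $\Gamma\to G'$ which embed the cosets of curve stabilisers quasi-isometrically. These cosets are coarse products, so either they all land near one peripheral region, or they remain embedded after the peripheral regions are coned off. In the second case the image of a Dehn twist flat is a finite union of standard orthants. A twist flat branches along every coordinate hyperplane, and this forces coordinate orthants to go to single standard orthants. Varying the flat shows that twist lines go to twist lines. Theorem~\ref{C} identifies the resulting map on curves, and a Morse lemma for flats makes the bounds uniform.

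\subsection*{Comparison with earlier work}
For $N=N'=1$, Theorems~\ref{C}, \ref{D} and~\ref{E} are due to Shackleton and Bowditch. The proof of Theorem~\ref{C} combines Shackleton's theorem with the lifting argument of \cite{Man}; the new point is Lemma~\ref{lem:four}. Theorem~\ref{E}(2) follows Ivanov's strategy of recognising twists algebraically.

The use of the Quasiflats Theorem and of hinges comes from \cite{BHS21,Man}. The arguments there apply the quasi-inverse of the given map, so we replace them. Our substitute is Bowditch's method of cubulated flats and branching in asymptotic cones \cite{Bow18}. Bader, Bensaid and Petyt have recently used branching to control flats in cube complexes \cite{BBP}. The peripheral alternative is analogous to a theorem of Dru\c tu and Sapir on relatively hyperbolic groups \cite{DS}.

Embedding arbitrary groups by Dehn filling is an idea from \cite{DGO}. The example in Theorem~\ref{F}(1) is a central extension which is quasi-isometrically trivial, a phenomenon studied in \cite{Ger,FS}. For related uses of quasimorphisms on filling kernels see \cite{FMS,Tao}.

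\subsection*{Outline of the paper}
Sections~\ref{sec:cov} and~\ref{sec:comb} treat covering quotients and Theorem~\ref{C}. Section~\ref{sec:hhs} introduces the hierarchical structures. Theorems~\ref{D} and~\ref{E} are proved in Sections~\ref{sec:qi} and~\ref{sec:alg}. Section~\ref{sec:ex} contains the proofs of Theorems~\ref{A}, \ref{B} and~\ref{F}, and Section~\ref{sec:q} a question that we leave open.

\section{Covering quotients}\label{sec:cov}
Let $p\colon\Gamma\to G=\Gamma/N$ be a covering quotient. A bar denotes an $N$-orbit, and $T_\alpha$ is the Dehn twist about $\alpha$. We use that $\Gamma$ acts faithfully on $\C S$, and that the links of vertices of $\C S$ are connected.

\begin{lem}\label{lem:four}
Every $n\in N-\{1\}$ moves every curve a distance at least $4$.
\end{lem}
\begin{proof}
Let $y=nx\neq x$. The element $m=nT_xn^{-1}T_x^{-1}=T_y^{\pm1}T_x^{-1}$ lies in $N-\{1\}$. If $d(x,y)\le2$ then $m$ fixes a curve, which is impossible. So non-trivial elements of $N$ move all curves by at least $3$.

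Suppose that $x,a,b,y$ is a geodesic. Then $ma=T_y^{\pm1}a$ is adjacent to $T_y^{\pm1}b=b$. Hence $d(a,ma)\le2$, contradicting the previous paragraph.
\end{proof}

\begin{lem}\label{lem:cover}
\begin{enumerate}[(a)]
\item The graph $\C S/N$ is simplicial. The projection is an isomorphism between the subgraphs spanned by the stars of $x$ and $\ov x$. It is therefore a covering of flag complexes, with deck group $N$.
\item An element of $\Gamma$ acting trivially on $\C S/N$ lies in $N$. If $U$ is a curve or a proper subsurface, then $p\colon\Stab(U)\to\Stab(\ov U)$ is an isomorphism.
\item If all vertices of a connected subgraph $Y\subseteq\C S$ project to neighbours of $\ov z$, then one lift of $\ov z$ is adjacent to all of them.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Two vertices of a star are at distance at most $2$, so they lie in distinct orbits. If $y,z$ are in the star of $x$ and $y$ is adjacent to $nz$, then $d(z,nz)\le3$, so $n=1$.

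(b) An element acting trivially on the quotient is a deck transformation. An element of $N\cap\Stab(U)$ moves $U$, or a boundary curve of $U$, by at most $1$, and so is trivial.

(c) Each $y\in Y$ has a unique adjacent lift $z_y$. If $y,y'$ are adjacent then $d(z_y,z_{y'})\le3$, so $z_y=z_{y'}$.
\end{proof}

Conversely, a non-trivial mapping class which fixes a curve fixes some vertex of $\C S$ while moving one of its neighbours. So the projection is a covering only for covering quotients.

\section{Combinatorial rigidity}\label{sec:comb}
We use two results. The curve complex of $S$ is simply connected \cite{Har}. If $\xi(S')\le\xi(S)$, every simplicial map $\C S\to\C S'$ which is injective on stars is induced by a homeomorphism \cite[Theorem 3]{Sha}.

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{lem:cover}(a) and simple connectivity, $\phi$ lifts to a simplicial map $\C S\to\C S'$ which is injective on stars. Hence $S=S'$ and the lift is some $g\in\Gamma$. For $n\in N$, the curves $gnx$ and $gx$ have the same image in $\C S/N'$ for all $x$. So $gng^{-1}\in N'$ by Lemma~\ref{lem:cover}(b), and $N\le N'$. The last assertion follows because $G$ acts faithfully on $\C S/N$.
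\end{proof}

The next corollary answers \cite[Question 8]{Man}.

\begin{cor}
A self-map of $\C S/N$ which preserves adjacency and non-adjacency is induced by an element of $G$.
\end{cor}
\begin{proof}
Two vertices $\ov y,\ov z$ with the same image have the same link. By Lemma~\ref{lem:cover}(c), some lift $z$ is adjacent to the whole link of $y$, which forces $z=y$. So the map is injective, and Theorem~\ref{C} applies.
\end{proof}

\section{Hierarchical structures on quotients}\label{sec:hhs}
\subsection{Background}
We use relatively hierarchically hyperbolic spaces as in \cite[Section 1]{BHS17a}. Each domain $V$ has a coordinate space $\C V$, which is hyperbolic unless $V$ is minimal for nesting, and a uniformly coarsely Lipschitz projection $\pi_V$. We put $d_V(y,z)=\operatorname{diam}(\pi_V(y)\cup\pi_V(z))$. We write $[t]_s$ for $t$ if $t\ge s$, and for $0$ otherwise. There is a constant $E$, bounding the diameters of all sets $\pi_V(y)$ and $\rho^U_V$, for which the following hold.
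\begin{itemize}
\item \emph{Consistency.} If $U,V$ are transverse, then for each $y$ either $\pi_U(y)$ is $E$-close to $\rho^V_U$, or $\pi_V(y)$ is $E$-close to $\rho^U_V$.
\item \emph{Bounded geodesic image.} If $U$ is properly nested in $V$ and $d_U(y,z)>E$, then geodesics from $\pi_V(y)$ to $\pi_V(z)$ pass $E$-close to $\rho^U_V$.
\item \emph{Distance formula.} For every large $s$, the distance $d(y,z)$ equals $\sum_V[d_V(y,z)]_s$ up to multiplicative and additive constants. In particular a bound on all $d_V(y,z)$ bounds $d(y,z)$.
\item \emph{Product regions.} The region $P_U$ consists of the points which project $E$-close to $\rho^U_V$ for every $V$ transverse to $U$ or properly containing $U$. It is the image of a uniformly coarsely Lipschitz retraction, the \emph{gate}, which coarsely preserves the remaining coordinates. The region of a pairwise orthogonal family is defined in the same way.
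\end{itemize}
Group actions are taken to commute with the projections and to permute the sets $\rho^U_V$; see \cite[Section 2.1]{DHS20}.

The standard structure on $\Gamma$ is described in \cite[Section 11]{BHS19}, following \cite{MM}. Its domains are essential subsurfaces, and the disconnected ones have uniformly bounded coordinate spaces. We identify a curve with the annulus around it.

\subsection{Relative surface-inherited structures}
\begin{defn}\label{def:structure}
A \emph{relative surface-inherited structure} on a covering quotient $G$ is a $G$-invariant relatively hierarchically hyperbolic structure on $G$ whose non-maximal domains are of two kinds.
\begin{enumerate}
\item The $N$-orbits $\ov U$ of proper subsurface domains. Two orbits are nested, or orthogonal, exactly when they have representatives which are. The coordinate space of $\ov U$ is $(\bigsqcup_{U\in\ov U}\C U)/N\cong\C U$, and $G$ acts in the natural way.
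\item A possibly empty set of \emph{peripheral} domains, each minimal for nesting and orthogonal to no domain.
\end{enumerate}
The top-level coordinate space may be any hyperbolic space.
\end{defn}

A peripheral domain is transverse to all other peripheral domains. It is also transverse to all annuli, since annuli are minimal and have orthogonal domains. Fix such a structure for the rest of this section.

\begin{lem}\label{lem:support}
A pairwise orthogonal family of domains with unbounded coordinate spaces has at most $\xi(S)$ members. If it has exactly $\xi(S)$ members and contains a non-annular $\ov U$, then it contains $\ov b$ for every boundary curve $b$ of $U$.
\end{lem}
\begin{proof}
We may assume that the family has at least two members. They are then orbits of connected subsurfaces $U_i$, which we choose orthogonal to $U_1$ for $i>1$. Let $u_i$ be the core of $U_i$, or an essential curve in it. If $U_i\perp nU_j$ with $i,j>1$, then $u_j,u_1,u_i,nu_j$ is a path, so $n=1$. Thus the $U_i$ are pairwise orthogonal and the $u_i$ form a multicurve.

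If this multicurve is a pants decomposition, it contains every boundary curve $b$ of a non-annular $U_i$, say $b=u_j$. Since $U_j$ is disjoint from $U_i$, it is the annulus around $b$.
\end{proof}

\begin{lem}\label{lem:twists}
Write $\tau_\beta=p(T_\beta)$.
\begin{enumerate}[(a)]
\item For $k\ne0$, the only domain in which $\langle\tau_\beta^k\rangle$ has unbounded projection is $\ov\beta$. So $\tau_\beta^k$ determines $\ov\beta$, and its centraliser fixes $\ov\beta$.
\item Every non-trivial element of $G$ has an infinite conjugacy class.
\item The restriction of $p$ to a curve stabiliser is a quasi-isometric embedding.
\end{enumerate}
\end{lem}
\begin{proof}
The element $\tau_\beta$ preserves $P_{\ov\beta}$. It is loxodromic on $\C\ov\beta$ and moves its points by a uniformly bounded amount. If $V\perp\ov\beta$, then all powers of $\tau_\beta$ move the points of $\C V$ by a uniformly bounded amount, because the same is true in $\Gamma$. In every remaining domain, $P_{\ov\beta}$ has uniformly bounded projection. This proves (a). By the distance formula, it also shows that $\tau_\beta$ moves the points of $P_{\ov\beta}$ by a uniformly bounded amount.

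An element with finite conjugacy class commutes with a non-zero power of each $\tau_\beta$. So it acts trivially on $\C S/N$, which gives (b).

For (c), let $J=\Stab(\ov\alpha)$. The region $P_{\ov\alpha}$ is a union of cosets $Jy$, and these correspond injectively to vertices $\ov\beta=y^{-1}\ov\alpha$ with $1\in P_{\ov\beta}$. For such a vertex, $\tau_\beta$ has uniformly bounded word length. By (a) there are therefore finitely many cosets, and $J$ is at finite Hausdorff distance from $P_{\ov\alpha}$. So $J$ is a coarsely Lipschitz retract of $G$, and hence is undistorted. Finally, $\Stab(\alpha)$ is undistorted in $\Gamma$, and $p$ maps it isomorphically to $J$.
\end{proof}

\section{Quasi-isometric rigidity}\label{sec:qi}
Let $p'\colon\Gamma'\to G'$ be a covering quotient with a relative surface-inherited structure, and suppose that $\xi(S')\le\xi(S)=\nu$.

Fix representatives of the finitely many $\Gamma$-orbits of curves. If $c$ is in the orbit of the representative $\alpha$, put $\Pi_c=\{x\in\Gamma\mid x\alpha=c\}$. These cosets cover $\Gamma$. Each is uniformly quasi-isometric to $\Z\times Y$, where $Y$ is a Cayley graph of an infinite group, namely the mapping class group of the complement of $c$ \cite{MM}.

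A map $F\colon\Gamma\to G'$ is an \emph{$L$-immersion} if it is $(L,L)$-coarsely Lipschitz and restricts to an $(L,L)$-quasi-isometric embedding on every $\Pi_c$. The main result of this section is the following.

\begin{thm}\label{thm:main}
For every $L$ there is $C$ such that every $L$-immersion $F$ satisfies one of the following.
\begin{enumerate}
\item $F(\Gamma)\subseteq\Nb_C(P_Q)$ for some peripheral domain $Q$.
\item $S=S'$, and there is $g\in G'$ with $d(F(x),gp'(x))\le C$ for all $x\in\Gamma$.
\end{enumerate}
\end{thm}

Below, a constant is \emph{uniform} if it depends only on $L$, $S$ and the structure on $G'$.

\subsection{Removing the peripheral domains}
By \cite[Proposition 2.4]{BHS17a}, coning off the peripheral regions gives a metric $\hat d\le d$ on $G'$ such that $X=(G',\hat d)$ is hierarchically hyperbolic. Its domains are the non-peripheral ones, with the same projections. If the structure is absolute, then $X=G'$ and this subsection is not needed.

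\begin{prop}\label{prop:periph}
Either alternative (1) of Theorem~\ref{thm:main} holds, or the maps $F\colon\Pi_c\to X$ are uniform quasi-isometric embeddings.
\end{prop}

There is $K$ such that, for all peripheral $Q$ and all $y,z\in G'$,
\begin{align}
d_Q(y,z)>5E\ &\Longrightarrow\ d(y,P_Q)\le Kd(y,z)+K,\label{eq:contract}\\
d(y,z)&\le K\big(d(y,P_Q)+d(z,P_Q)+d_Q(y,z)+1\big).\label{eq:upper}
\end{align}
Indeed, suppose that $d_Q(y,z)>5E$. Consistency and bounded geodesic image give $d_V(y,\rho^Q_V)\le d_V(y,z)+5E$ for all $V\ne Q$. The distance formula, applied to $y$ and its gate in $P_Q$, then gives \eqref{eq:contract}. For \eqref{eq:upper}, apply the distance formula to points of $P_Q$ nearest to $y$ and $z$.

Fix a threshold $s\ge100E$ which is large enough for the distance formulas in $G'$ and $X$.

\begin{lem}\label{lem:detour}
For all $\ell,\eta>0$ there is $R$ with the following property. If $y_0,\dots,y_n\in G'$ satisfy $d(y_i,y_{i+1})\le\ell$, then
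\[\sum_Q[d_Q(y_0,y_n)]_s\le\eta n,\]
where $Q$ ranges over the peripheral domains such that no $y_i$ lies in $\Nb_R(P_Q)$.
\end{lem}
\begin{proof}
Take an integer $m\ge10E/\eta$ and put $R=Km\ell+K+1$. Mark the points $y_{jm}$ with $0<jm<n$. Let $Q$ contribute a term $t\ge s$ to the sum. By \eqref{eq:contract}, points at most $m$ steps apart have $d_Q$-distance at most $5E$. So at least $(t-20E)/5E-1\ge t/10E$ marked points have $d_Q$-distance more than $10E$ from both $y_0$ and $y_n$. Say that these points \emph{belong} to $Q$.

Let $Q\ne Q'$ both contribute. Consistency at $y_0$ and $y_n$ shows that $\rho^{Q'}_Q$ is $E$-close to the projection of one of the endpoints, and likewise for $\rho^Q_{Q'}$. A point belonging to both $Q$ and $Q'$ would violate consistency. Hence the sum is at most $10En/m$.
\end{proof}

\begin{lem}\label{lem:wide}
Give $\Pi=\Z\times Y$ the $\ell^1$-metric. For every $L$ there are a constant $R_1$ and a function $r(\cdot)$ with the following property. If $f\colon\Pi\to G'$ is an $(L,L)$-quasi-isometric embedding, $Q$ is peripheral, and $f^{-1}(\Nb_R(P_Q))$ has diameter greater than $r(R)$ for some $R$, then $f(\Pi)\subseteq\Nb_{R_1}(P_Q)$.
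\end{lem}
\begin{proof}
Call an edge path in $\Pi$ \emph{tame} if it is an $(11,0)$-quasigeodesic. By Lemma~\ref{lem:detour} with small $\eta$, and by \eqref{eq:upper}, there are $R_0,K_0$ as follows. A tame path from $x$ to $x'$ which avoids $Z=f^{-1}(\Nb_{R_0}(P_Q))$ has length at most
\[K_0\big(d(f(x),P_Q)+d(f(x'),P_Q)+1\big).\]
This has two consequences. First, there is a non-decreasing function $\kappa$ with $\kappa(a)\ge a$ such that tame paths with endpoints in $\Nb_a(Z)$ stay in $\Nb_{\kappa(a)}(Z)$. Second, a long geodesic between points of $f^{-1}(\Nb_R(P_Q))$ meets $Z$ near each of its ends, at a distance bounded in terms of $R$.

Fix an integer $r_0>\kappa^4(0)$, where $\kappa^j$ is the $j$th iterate. By the second consequence, it suffices to show that $\operatorname{diam}Z>r_0$ implies $\Pi=\Nb_{r_0}(Z)$. Suppose not. Then there are $w\in\Pi$ and $x\in Z$ with $d(w,Z)=d(w,x)=r_0$.

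Some point of $Z$ is further than $r_0/2$ from $x$. Join $x$ to it by a geodesic which moves first in the factor where the two points differ more. This gives a geodesic segment $I\subseteq\Nb_{\kappa(0)}(Z)$ starting at $x$, parallel to one factor, of length between $r_0/5$ and $r_0$.

Let $I'$ be any geodesic segment from $x$ in the other factor, of length at most $r_0$. The three sides of the rectangle $I\times I'$ other than $I$ form a tame path, so $I'\subseteq\Nb_{\kappa^2(0)}(Z)$. Now take $I'$ of length $r_0$ and exchange the factors. We find that all geodesic segments from $x$ of length at most $r_0$, in either factor, lie in $\Nb_{\kappa^3(0)}(Z)$. The point $w$ lies on a geodesic between the ends of two such segments. So $d(w,Z)\le\kappa^4(0)<r_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periph}]
Identify each $\Pi_c$ with a product $\Z\times Y$, enlarging $L$ uniformly. Suppose that the hypothesis of Lemma~\ref{lem:wide} holds for $F|_{\Pi_c}$, for some $c$, $Q$ and $R$. Then $F(\Pi_c)\subseteq\Nb_{R_1}(P_Q)$. If $c'$ is adjacent to $c$, then a $\langle T_c\rangle$-orbit in $\Pi_{c'}$ is unbounded and stays at finite distance from $\Pi_c$. So the lemma also applies to $c'$, with the same $Q$ and $R_1$. As $\C S$ is connected, alternative (1) holds.

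Suppose now that this hypothesis never holds. Fix $\eta\in(0,1)$, and take $R$ from Lemma~\ref{lem:detour} with $\ell=2L$. Let $x,x'\in\Pi_c$ be at distance $D>r(R)/\eta$. Join them by a geodesic made of segments $I_1,I_2$, one in each factor. Let $I_j'$ be a parallel copy of $I_j$, displaced by $\lceil\eta D\rceil$ in the other factor. Four short segments connect the ends of the $I_j$ to those of the $I_j'$.

For each $Q$ and $j$, one of $F(I_j)$ and $F(I_j')$ avoids $\Nb_R(P_Q)$. Hence $d_Q(F(x),F(x'))$ is at most a sum of six terms. Each term is the $d_Q$-distance between the images of the ends of a short segment, or of a segment $I_j$ or $I_j'$ whose image avoids $\Nb_R(P_Q)$. If $d_Q(F(x),F(x'))\ge6s$, then the largest term is at least $s$ and at least a sixth of the sum. Apply the distance formula to the short segments and Lemma~\ref{lem:detour} to the others. This gives
\[\sum_{Q\text{ peripheral}}[d_Q(F(x),F(x'))]_{6s}\le K_1\eta D+K_1,\]
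with $K_1$ uniform and independent of $\eta$. The two distance formulas now give
\[D/L-L\le d(F(x),F(x'))\le K_2\big(\hat d(F(x),F(x'))+K_1\eta D+K_1+1\big)\]
with $K_2$ uniform. Taking $\eta<1/(2LK_1K_2)$ gives the required lower bound on $\hat d$.
\end{proof}

From now on we assume the second alternative of Proposition~\ref{prop:periph}. Since $\Stab(c)$ is at finite Hausdorff distance from $\Pi_c$, the map $F\colon\Stab(c)\to X$ is a quasi-isometric embedding for every curve $c$.

\subsection{Orthants go to orthants}
For a pants decomposition $\PP$, let $A_\PP\cong\Z^\nu$ be the undistorted subgroup generated by its twists.

By Lemma~\ref{lem:support}, $X$ has rank $\xi(S')$. It is asymphoric in the sense of \cite{BHS21}, because its bounded coordinate spaces are uniformly bounded. The rank of such a space bounds the dimension of its quasiflats \cite{BHS21}, so $\xi(S')=\nu$. We use the following results.

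\begin{enumerate}[(Q1)]
\item\label{Q1} \cite[Theorem A and Section 4]{BHS21} The image of a quasi-isometric embedding $\Z^\nu\to X$ is at finite Hausdorff distance from a finite union of \emph{standard orthants}. A standard orthant is a product of $\nu$ hierarchy rays, its \emph{edges}, supported on pairwise orthogonal domains. An edge supported on $V$ projects to an unparametrised quasigeodesic ray in $\C V$, with some endpoint $\zeta$, and has bounded projection to each other domain. The pair $(V,\zeta)$ is its \emph{hinge}. Standard orthants and their edges are hierarchically quasiconvex.
\item\label{Q2} \cite{BHS21,Bow18} After a bilipschitz change of metric, every asymptotic cone $\K$ of $X$ is a complete median metric space of rank at most $\nu$. Its median is the limit of the coarse median. Limits of uniformly hierarchically quasiconvex sets are closed and convex.
\item\label{Q3} \cite[Proposition 1.2]{Bow18} A closed subset of $\K$ homeomorphic to $\R^\nu$ is a locally finite union of \emph{blocks}, that is, convex subsets isomorphic to products of compact intervals.
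\end{enumerate}

In this subsection and the next, $\K$ is a fixed cone with constant basepoint and scaling factors $1/n$. The coarse median of a standard orthant is computed coordinatewise. So its limit is a convex subset of $\K$, identified with $[0,\infty)^\nu$ by a bilipschitz median isomorphism.

Fix $\PP=\{\alpha_1,\dots,\alpha_\nu\}$, and let $h\colon\R^\nu\to\K$ be the limit of $F|_{A_\PP}$. It is bilipschitz onto its image. By \ref{Q1}, this image is a finite union of limits of standard orthants, each with vertex $h(0)$.

\begin{prop}\label{prop:orthant}
Each of these limit orthants $O$ is the image under $h$ of a coordinate orthant of $\R^\nu$, and its edges are the images of coordinate half-axes.
\end{prop}
\begin{proof}
Let $u=h^{-1}\colon O=[0,\infty)^\nu\to\R^\nu$. By invariance of domain, $u$ is open on the interior of $O$.

\emph{Step 1: for every hyperplane $\Sigma=\{x_i=t\}$, the set $u^{-1}(\Sigma)$ is a locally finite union of boxes.} Here a box is a product of compact, possibly degenerate, intervals.

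Let $\PP'$ be a pants decomposition obtained by replacing $\alpha_i$ with a curve which crosses it. Choose integers $k_n$ with $k_n/n\to t$. The flats $T_{\alpha_i}^{k_n}A_{\PP'}$ contain the hyperplanes $\{x_i=k_n\}$ of $A_\PP$. Their projections to the annulus $\alpha_i$ lie within bounded distance of that of $T_{\alpha_i}^{k_n}$, independently of $n$. Hence, in the cone of $\Gamma$, their limit meets the limit of $A_\PP$ exactly in $\Sigma$.

All these flats lie in $\Stab(\alpha_j)$ for any $j\ne i$, and $F$ embeds this subgroup quasi-isometrically. So the limit $\Phi$ of their images is a closed copy of $\R^\nu$ with $\Phi\cap h(\R^\nu)=h(\Sigma)$. Thus $u^{-1}(\Sigma)=O\cap\Phi$. A block meets $O$ in a compact convex subset of $[0,\infty)^\nu$, which is a box if it is non-empty. Now apply \ref{Q3}.

\emph{Step 2: $u$ locally maps coordinate lines into coordinate lines.} Let $y$ be an interior point of $O$, and let $\Sigma_1,\dots,\Sigma_\nu$ be the coordinate hyperplanes through $u(y)$. Choose a small open box $W$ about $y$ which meets only those boxes of the sets $u^{-1}(\Sigma_i)$ that contain $y$. These boxes have empty interior, so each lies in a coordinate hyperplane through $y$.

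Each of the $2^\nu$ open orthants of $W$ at $y$ is therefore mapped into an open orthant at $u(y)$. Their union is dense in $W$, and $u(W)$ is a neighbourhood of $u(y)$. So this correspondence of orthants is onto, and hence bijective. Since $u|_W$ is a homeomorphism onto an open set, a point of $W$ lies in a closed orthant at $y$ exactly when its image lies in the corresponding closed orthant at $u(y)$.

The open half-axes consist of the points lying in exactly $2^{\nu-1}$ closed orthants. Two half-axes are opposite exactly when no closed orthant contains both. So there is a permutation $\sigma_y$ such that, near $y$, the map $u$ sends the line in direction $i$ through $y$ into a line in direction $\sigma_y(i)$.

\emph{Step 3: conclusion.} The index $\sigma_y(i)$ is locally constant as $y$ moves in direction $i$. So the whole line in direction $i$ through $y$, within the interior of $O$, is mapped into a line in direction $\sigma_y(i)$. By continuity of $u$, the sets $\{y\mid\sigma_y(i)=j\}$ are closed in the interior of $O$. Hence $\sigma_y$ is constant.

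After permuting coordinates, $u$ is therefore a product of bilipschitz embeddings $u_i\colon[0,\infty)\to\R$ with $u_i(0)=0$. The image of each $u_i$ is a half-axis.
\end{proof}

\subsection{The induced map on curves}
\begin{prop}\label{prop:curves}
We have $S=S'$, and there is $g\in G'$ such that, for every pants decomposition $\PP$, the set $F(A_\PP)$ lies in a finite $\hat d$-neighbourhood of $gP_{\ov\PP}$.
\end{prop}
\begin{proof}
First we show that edges $\gamma,\gamma'$ with different hinges have different limits in $\K$. Let $V'$ be the support of $\gamma'$, and let $\gate$ be the coarsely Lipschitz gate map to $\gamma'$. In $\C V'$ it is the closest point projection to $\pi_{V'}(\gamma')$. The set $\pi_{V'}(\gamma)$ is either bounded or a ray with a different endpoint, so $\gate(\gamma)$ is bounded. The limit of $\gate$ thus fixes the limit of $\gamma'$ pointwise and collapses the limit of $\gamma$, as required.

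For a curve $\alpha$ and a sign $\epsilon$, consider the limit in $\K$ of the ray $k\mapsto F(T_\alpha^{\epsilon k})$. By Proposition~\ref{prop:orthant} it is the limit of an edge. Let $\theta(\alpha,\epsilon)$ be the hinge of this edge, which is well defined by the first paragraph. For any pants decomposition and any choice of signs on it, the $\nu$ resulting hinges are those of a standard orthant, so their supports are pairwise orthogonal.

Two edges with the same annular hinge are at finite Hausdorff distance, by the distance formula. On the other hand, distinct twist rays in $\Stab(\alpha)$ diverge linearly, as one sees from annular projections, and $F$ embeds $\Stab(\alpha)$ quasi-isometrically. This proves:
\begin{enumerate}
\item[($*$)] An annular hinge equals $\theta(\beta,\epsilon)$ for at most one pair $(\beta,\epsilon)$ with $\beta$ in the star of $\alpha$.
\end{enumerate}
An annulus supports only two hinges, and a pants decomposition containing $\alpha$ can be chosen to avoid any finite set of other curves. Therefore:
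\begin{enumerate}
\item[($**$)] For every curve $\alpha$ and every annular domain $\ov b$, there is $\PP\ni\alpha$ such that no $\theta(\beta,+)$ with $\beta\in\PP-\{\alpha\}$ is supported on $\ov b$.
\end{enumerate}

\emph{Every $\theta(\alpha,\epsilon)$ is annular.} Suppose that it is supported on a non-annular $\ov U$, and let $b$ be a boundary curve of $U$. Take $\PP$ from ($**$), with sign $\epsilon$ on $\alpha$ and $+$ elsewhere. We obtain $\nu$ pairwise orthogonal supports which include $\ov U$ but not $\ov b$. This contradicts Lemma~\ref{lem:support}.

\emph{The supports $\ov a_\pm$ of $\theta(\alpha,\pm)$ coincide.} Fix a lift $a_+$. For $\beta$ in the link of $\alpha$, let $\tilde\beta$ be the lift adjacent to $a_+$ of the support of $\theta(\beta,+)$. By Lemma~\ref{lem:cover}(a), the map $\beta\mapsto\tilde\beta$ preserves adjacency, so its image is connected. By Lemma~\ref{lem:cover}(c), some lift $a_-$ of $\ov a_-$ is adjacent to every $\tilde\beta$.

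Suppose that $a_+\neq a_-$. For each $\PP\ni\alpha$, the $\nu-1$ curves $\tilde\beta$ with $\beta\in\PP-\{\alpha\}$ have exactly one complementary component of positive complexity, and its complexity is one. It contains $a_+$ and $a_-$, which fill it. So this component does not depend on $\PP$. Any of its boundary curves then contradicts ($**$).

Write $\theta(\alpha)$ for the common support. The map $\theta\colon\C S\to\C S'/N'$ is simplicial. By ($*$), the hinges $\theta(\beta,\pm)$ are the two hinges on $\theta(\beta)$, and so, again by ($*$), $\theta$ is injective on stars. Theorem~\ref{C} gives $S=S'$ and $g\in G'$ with $\theta(\alpha)=g\ov\alpha$. By Proposition~\ref{prop:orthant}, all the standard orthants which \ref{Q1} provides for $F(A_\PP)$ are supported on $g\ov\PP$.
\end{proof}

\subsection{Uniform bounds}
The region $P_{\ov\PP}\subseteq X$ is a uniformly hierarchically quasiconvex product of $\nu$ quasilines. By Lemma~\ref{lem:support}, it has uniformly bounded projection to every domain other than its $\nu$ annuli. The next lemma is a variant of \cite[Lemma 5.9]{BHS21}.

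\begin{lem}\label{lem:morse}
For every $L$ there is $C$ such that, if an $(L,L)$-quasi-isometric embedding $\Z^\nu\to X$ has image in a finite neighbourhood of some $P_{\ov\PP}$, then it has image in the $C$-neighbourhood.
\end{lem}
\begin{proof}
Take a sequence of counterexamples, in which the suprema $D_n$ of the distance to the region tend to infinity. Rescale by $1/D_n$, and base the cone at image points whose distance to the region is at least $D_n/2$. We obtain a cone $\K$, a closed convex subset $\Psi\cong\R^\nu$, and a bilipschitz embedding $h\colon\R^\nu\to\K$. The image of $h$ lies in a bounded neighbourhood of $\Psi$ but not in $\Psi$.

Let $\gate\colon\K\to\Psi$ be the gate map, which is a Lipschitz median retraction. The map $\gate\circ h$ is a continuous quasi-isometric embedding between copies of $\R^\nu$, so it is surjective. By \ref{Q3}, $h(\R^\nu)$ is a countable union of blocks $B$. If $B$ meets $\Psi$, then $\gate(B)\subseteq B$ by convexity.

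If $B$ misses $\Psi$, we claim that $\gate(B)$ has empty interior. Otherwise, pull back by $\gate$ the $\nu$ coordinate walls through an interior point of $\gate(B)$. The resulting walls cross pairwise, and each cuts both $B$ and $\Psi$. Disjoint convex sets are separated by a wall, and a wall separating $B$ from $\Psi$ crosses all $\nu$ of them. But a median algebra of rank at most $\nu$ has no $\nu+1$ pairwise crossing walls \cite[Section 6]{Bow13}.

By Baire's theorem, the closed set $\Psi\cap h(\R^\nu)$ is dense in $\Psi$, so $\Psi\subseteq h(\R^\nu)$. By invariance of domain, $\Psi$ is open and closed in $h(\R^\nu)$. Hence the two sets are equal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:periph} and~\ref{prop:curves}, and after composing with a left multiplication, we may assume that $S=S'$ and $g=1$. Fix $\PP_0=\{\alpha_1,\dots,\alpha_\nu\}$, and obtain the pants decomposition $\PP_i$ by replacing $\alpha_i$ with another curve. By Lemma~\ref{lem:four}, no vertex of $\C S/N'$ lies in all of $\ov{\PP_0},\dots,\ov{\PP_\nu}$.

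Let $x\in\Gamma$. The coset $xA_{\PP_i}$ is at finite Hausdorff distance from $A_{x\PP_i}$. It is also uniformly close to a subset of some $\Pi_c$, so $F$ embeds it in $X$ with uniform constants. By Lemma~\ref{lem:morse}, $F(x)$ is uniformly $\hat d$-close to the region of $\ov{x\PP_i}$, for every $i$. So is $p'(x)$, by equivariance. Every non-peripheral domain is missing from some $\ov{x\PP_i}$. Hence there is a uniform $C_1$ with
\[d_V(F(x),p'(x))\le C_1\qquad\text{for all $x$ and all non-peripheral $V$.}\]

Now let $Q$ be peripheral. Fix $k$ with $d_{\ov{\alpha_1}}(1,p'(T_{\alpha_1}^k))>2C_1+20E$, and put $V=\ov{x\alpha_1}$. For one of the two points $x'\in\{x,xT_{\alpha_1}^k\}$, we have $d_V(p'(x'),\rho^Q_V)>C_1+10E$. Then neither $p'(x')$ nor $F(x')$ projects $E$-close to $\rho^Q_V$. Consistency gives $d_Q(F(x'),p'(x'))\le5E$.

Since $d(x,x')$ is uniformly bounded and all the maps involved are coarsely Lipschitz, $d_Q(F(x),p'(x))$ is uniformly bounded too. The distance formula in $G'$ completes the proof.
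\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Lemma~\ref{lem:twists}(c), $F=f\circ p$ is an immersion, with constant depending only on $L$ and the groups. Apply Theorem~\ref{thm:main}, and suppose that its second alternative holds. As $F$ is constant on $N$, the normal subgroup $p'(N)$ is finite. It is trivial by Lemma~\ref{lem:twists}(b), so $N\le N'$. As $F$ is bounded on $N'$, the normal subgroup $N'/N\le G$ is finite, and so it is trivial as well. This gives (2).

A peripheral region has bounded projection to every annulus, so it is not coarsely dense. Thus (1) is impossible for a quasi-isometry.

The last step is standard. A finitely generated group quasi-isometric to $G$ quasi-acts on $G$ properly and coboundedly, by uniform quasi-isometries. Each of these is uniformly close to a left multiplication. That multiplication is unique, since an element with bounded displacement has finite conjugacy class. We obtain a homomorphism to $G$. Its kernel is finite by properness, and its image has finite index by coboundedness.
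\end{proof}

\section{Algebraic rigidity}\label{sec:alg}
\begin{proof}[Proof of Theorem~\ref{E}(1)]
An isomorphism $\phi\colon\Lambda\to\Lambda'$ between finite-index subgroups extends to a quasi-isometry of $G$. By Theorem~\ref{D}, after composing $\phi$ with a conjugation we may assume that $x^{-1}\phi(x)$ takes finitely many values. Then the subgroup $\Lambda_0$ fixed by $\phi$ has finite index. For $x\in\Lambda$, the element $x^{-1}\phi(x)$ centralises $\Lambda_0\cap x^{-1}\Lambda_0x$, so it is trivial by Lemma~\ref{lem:twists}(b). The same lemma gives uniqueness.
\end{proof}

For the second part we use three facts.
\begin{itemize}
\item If $t$ has infinite order in a hierarchically hyperbolic group, then the set $\operatorname{Big}(t)$ of domains in which $\langle t\rangle$ has unbounded projection is non-empty, finite and pairwise orthogonal \cite{DHS17,DHS20}.
\item The action on the top-level space is acylindrical \cite[Section 14]{BHS17b}. So if $\operatorname{Big}(t)$ contains the maximal domain, the centraliser of $t$ is virtually cyclic.
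\item Abelian subgroups of $\Gamma'$ have rank at most $\xi(S')$ \cite{BLM}.
\end{itemize}

\begin{thm}\label{thm:hom}
Suppose that $G'$ has an absolute structure and $\xi(S')\le\xi(S)$. Let $\Lambda\le\Gamma$ have finite index, and let $\phi\colon\Lambda\to G'$ be a homomorphism which is injective on each $\Lambda\cap\Stab(\alpha)$. Then $S=S'$, and there is $g\in G'$ with $\phi(x)=gp'(x)g^{-1}$ for all $x\in\Lambda$.
\end{thm}
\begin{proof}
Choose $k>0$ such that $\Lambda$ contains the $k$th powers of all twists, and put $t_\alpha=\phi(T_\alpha^k)$. For $\PP\ni\alpha$, the group $\phi(A_\PP\cap\Lambda)\cong\Z^{\xi(S)}$ centralises $t_\alpha$. Hence $\operatorname{Big}(t_\alpha)$ consists of orbits of proper subsurfaces, and it is permuted by the centraliser of $t_\alpha$.

Let $a$ be a boundary curve of one of these subsurfaces, or its core if it is an annulus. By Lemma~\ref{lem:cover}(b), a finite-index subgroup of the centraliser of $t_\alpha$ lies in $p'(\Stab(a))\cong\Stab(a)$ and commutes with $\tau_a=p'(T_a)$. The bound on ranks now shows that a non-zero power of $\tau_a$ lies in $\phi(A_\PP\cap\Lambda)$.

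Apply this to two pants decompositions which have only $\alpha$ in common. Since $\phi$ is injective on $\Lambda\cap\Stab(\alpha)$, we find that $\tau_a$ and $t_\alpha$ have a common non-zero power. By Lemma~\ref{lem:twists}(a), $\theta(\alpha)=\ov a$ is well defined, and
\[\theta(x\alpha)=\phi(x)\theta(\alpha)\qquad\text{for all }x\in\Lambda.\]

Twists about distinct curves have no common non-zero power, so $\theta$ is injective on stars. Let $\beta$ be adjacent to $\alpha$, with $\theta(\beta)=\ov b$. Then a non-zero power of $\tau_b$ fixes $\ov a$. If $\ov a$ and $\ov b$ were transverse, this power would preserve the bounded set $\rho^{\ov a}_{\ov b}$, whereas it is loxodromic on $\C\ov b$. So $\ov a$ and $\ov b$ are adjacent, and $\theta$ is simplicial.

By Theorem~\ref{C}, $S=S'$ and $\theta(\alpha)=g\ov\alpha$ for some $g\in G'$. Then $\phi(x)$ and $gp'(x)g^{-1}$ act in the same way on $\C S/N'$, so they are equal.
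\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}(2)]
Apply Theorem~\ref{thm:hom} to $\phi\circ p$, defined on the preimage $\Lambda$ of the given subgroup. Comparing kernels gives $N=N'\cap\Lambda$. So $N'/N$ is a finite normal subgroup of $G$, and it is trivial by Lemma~\ref{lem:twists}(b).
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}
\begin{proof}[Proof of Theorem~\ref{A}]
By \cite[Lemma 6.7]{Man}, which rests on \cite{ABMNR}, a random quotient satisfies \cite[Convention 4.1]{Man} with probability tending to $1$. It is then a covering quotient with an absolute structure, so Theorems~\ref{D} and~\ref{E} apply.
\end{proof}

\subsection{Dehn fillings}
Let $\mathcal T$ be a generating set of $\Gamma$ for which the orbit map $\operatorname{Cay}(\Gamma,\mathcal T)\to\C S$ is a quasi-isometry. A finitely generated subgroup $H$ is \emph{hierarchically hyperbolically embedded} if, for some such $\mathcal T$, it is generated by $H\cap\mathcal T$ and is hyperbolically embedded in $(\Gamma,\mathcal T)$. There are free subgroups of this kind of every finite rank \cite[Section 2.1]{MS}.

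A property holds for \emph{sufficiently deep} $M\unlhd H$ if it holds whenever $M$ avoids a certain finite subset of $H-\{1\}$. Put $N=\langle\langle M\rangle\rangle$. The following hold for sufficiently deep $M$.
\begin{enumerate}[(D1)]
\item\label{D1} \cite[Theorem 6.2]{BHS17a} The group $\Gamma/N$ is relatively hierarchically hyperbolic. Its non-maximal domains are the orbits of proper subsurfaces, as in Definition~\ref{def:structure}(1), and the cosets of $H/M$, which are minimal and orthogonal to no domain.
\item\label{D2} \cite[Section 7]{DGO} The group $H/M$ embeds in $\Gamma/N$ as a hyperbolically embedded, and hence undistorted, subgroup.
\item\label{D3} \cite[Theorem 2.5]{Sun} We have $N=\ast_t\,tMt^{-1}$, where $t$ ranges over a left transversal of $HN$ in $\Gamma$.
\item\label{D4} \cite[Theorem 6.35 and Section 5.1]{DGO} There is $\delta>0$ such that, given $r$, for sufficiently deep $M$ the conjugates of $M$ form a very rotating family on a $\delta$-hyperbolic space. This space contains $\operatorname{Cay}(\Gamma,\mathcal T)$, and its apices are at distance at least $r$ from $\Gamma$. For $r$ large, the Greendlinger lemma gives the following for each $n\in N-\{1\}$, with distances measured in this space. A geodesic from $1$ to $n$ passes within $30\delta$ of an apex, and some $m$ in a conjugate of $M$ satisfies $d(1,mn)\le d(1,n)-\delta$.
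\end{enumerate}

We draw two conclusions from \ref{D4}. First, non-trivial elements of $N$ have $\mathcal T$-length at least $r-30\delta$. As $N$ is normal, for any given $D$ they move all curves by at least $D$ once $M$ is sufficiently deep. Second, each $n\in N$ is a product of $O(|n|)$ elements of conjugates of $M$, where $|\cdot|$ is the word length for a finite generating set of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{B}]
By the first conclusion and \ref{D1}, $\Gamma/N$ is a covering quotient with a relative surface-inherited structure. It is strongly rigid by Theorem~\ref{D}.

By \cite{Bri}, $\Delta$ is an undistorted subgroup of a finitely generated group $\Delta'$ without non-trivial finite quotients, which is finitely presented if $\Delta$ is. Take $H$ free, with a surjection to $\Delta'$. By residual finiteness, $H$ has a sufficiently deep normal subgroup $H_1$ of finite index. Let $M$ be the kernel of $H_1\to\Delta'$. This map is still onto, so $H/M\cong\Delta'\times H/H_1$. Now apply \ref{D2}. If $\Delta'$ is finitely presented, then $M$ is normally finitely generated in $H$, so $\Gamma/N$ is finitely presented.
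\end{proof}

\subsection{Quotients which are not rigid}
\begin{proof}[Proof of Theorem~\ref{F}]
(2) By \cite{Hig}, some finitely presented group $\Delta$ contains all finitely presented groups. The previous proof gives a finitely presented quotient $G=\Gamma/N_2$ containing $\Delta$, and we may take $M$ deep enough that the translation length is at least $D$. Then $G$ contains $G\times\Z$.

(1) Let $H=\langle f\rangle$ be an infinite cyclic, hierarchically hyperbolically embedded subgroup. Put $N_0=\langle\langle f^j\rangle\rangle$, with $j$ so large that \ref{D1}--\ref{D4} hold and the translation length is at least $\max\{D,1\}$. Let $G_0=\Gamma/N_0$.

By \ref{D3}, $N_0$ is free on the elements $tf^jt^{-1}$. Since $H$ is abelian, every $\Gamma$-conjugate of $f^j$ is conjugate in $N_0$ to one of them. Sending all these generators to $1$ therefore defines a $\Gamma$-invariant surjection $e\colon N_0\to\Z$. Let $N_1=\ker e$ and $G=\Gamma/N_1$. Since $N_1\le N_0$, its translation length is at least $D$. We have a central extension
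\[1\to\langle z\rangle\cong\Z\to G\to G_0\to1,\]
where $z$ is the image of $f^j$. In particular $G$ is finitely presented.

\emph{The subgroup $\langle z\rangle$ is undistorted.} By \cite{HO}, homomorphisms $H\to\R$ extend to homogeneous quasimorphisms of $\Gamma$. Let $q$ be one with $q(f)=1$. Write $n\in N_0$ as a product of $O(|n|)$ conjugates of powers $f^{jk_i}$. Then $e(n)=\sum k_i$ and $q(n)=j\sum k_i+O(|n|)$. Since also $q(n)=O(|n|)$, we get $e(n)=O(|n|)$. So there is $C$ with $|k|\le C\,d(1,z^k)$ in $G$ for all $k$.

\emph{The group $G$ is quasi-isometric to $\Z\times G_0$.} The function
\[\lambda(x)=\inf_{k\in\Z}\big(k+C\,d(x,z^k)\big)\]
is finite and $C$-Lipschitz on $G$, and it satisfies $\lambda(zx)=\lambda(x)+1$. Together with the projection to $G_0$, it gives a Lipschitz, coarsely surjective map $G\to\R\times G_0$. If the projections of $x$ and $y$ are at distance $m$, then $y=z^kxw$ with $|w|=m$, and $|k|\le|\lambda(x)-\lambda(y)|+Cm$. So this map is a quasi-isometry.

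Doubling the first coordinate gives a quasi-isometry of $G$ which sends $z^k$ boundedly close to $z^{2k}$. It is at infinite distance from every left multiplication.

\emph{The two groups are not weakly commensurable.} Consider the following property: some finite-index subgroup has a homomorphism to $\Z$ which is non-zero on an element with finite conjugacy class. This property is invariant under weak commensurability, and $\Z\times G_0$ has it.

Suppose that $G$ has it too, witnessed by $\chi\colon G_1\to\Z$. By Lemma~\ref{lem:twists}(b) for $G_0$, the element in question is a power $z^k$. As $z^k$ is central, the transfer $G\to\Z$ of $\chi$ sends it to $[G:G_1]\chi(z^k)\ne0$. However, $\Gamma$ has no non-zero homomorphism to $\Z$, because Dehn twists generate a finite-index subgroup and each is conjugate in $\Gamma$ to its inverse. This is a contradiction.
\end{proof}

The group in (2) has a relative surface-inherited structure. So the target in Theorem~\ref{E}(2) cannot be allowed to have peripheral domains. Likewise, taking $\Delta=\Gamma$ in Theorem~\ref{B} shows that the first alternative of Theorem~\ref{D} does occur.

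\section{Are coarse embeddings rigid?}\label{sec:q}
Quasi-isometric embeddings and injective homomorphisms are both coarse embeddings. The two parts of Theorem~\ref{A} would therefore follow from a single statement, which we have not been able to prove.

\begin{quest}
Is every coarse embedding of a random quotient into itself at bounded distance from a left multiplication?
\end{quest}

We do not know the answer for $\Gamma$ itself. See \cite{Gur} for a measurable analogue, and \cite{HS} for obstructions to coarse embeddings. By Theorem~\ref{thm:main}, it would suffice to show that such a map embeds the cosets of curve stabilisers quasi-isometrically, with uniform constants.

\begin{thebibliography}{BKMM12}

\bibitem[ABM+25]{ABMNR} C.~Abbott, D.~Berlyne, G.~Mangioni, T.~Ng and A.~J. Rasmussen, \emph{Random quotients preserve acylindrical and hierarchical hyperbolicity}, arXiv:2507.16677.

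\bibitem[BBP26]{BBP} S.~Bader, O.~Bensaid and H.~Petyt, \emph{From branching quasiflats to flats in CAT(0) cube complexes}, arXiv:2605.10248.

\bibitem[BHS17a]{BHS17a} J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. Lond. Math. Soc. 114 (2017), 890--926.

\bibitem[BHS17b]{BHS17b} J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces I}, Geom. Topol. 21 (2017), 1731--1804.

\bibitem[BHS19]{BHS19} J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces II}, Pacific J. Math. 299 (2019), 257--338.

\bibitem[BHS21]{BHS21} J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Quasiflats in hierarchically hyperbolic spaces}, Duke Math. J. 170 (2021), 909--996.

\bibitem[BKMM12]{BKMM} J.~Behrstock, B.~Kleiner, Y.~Minsky and L.~Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012), 781--888.

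\bibitem[BLM83]{BLM} J.~Birman, A.~Lubotzky and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983).

\bibitem[Bow13]{Bow13} B.~H. Bowditch, \emph{Coarse median spaces and groups}, Pacific J. Math. 261 (2013), 53--93.

\bibitem[Bow18]{Bow18} B.~H. Bowditch, \emph{Large-scale rigidity properties of the mapping class groups}, Pacific J. Math. 293 (2018), 1--73.

\bibitem[Bri98]{Bri} M.~R. Bridson, \emph{Controlled embeddings into groups that have no non-trivial finite quotients}, Geom. Topol. Monogr. 1 (1998), 99--116.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem[DS05]{DS} C.~Dru\c tu and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

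\bibitem[DHS17]{DHS17} M.~G. Durham, M.~F. Hagen and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. 21 (2017).

\bibitem[DHS20]{DHS20} M.~G. Durham, M.~F. Hagen and A.~Sisto, \emph{Correction to the article Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. 24 (2020).

\bibitem[FMS25]{FMS} F.~Fournier-Facio, G.~Mangioni and A.~Sisto, \emph{Bounded cohomology, quotient extensions, and hierarchical hyperbolicity}, arXiv:2505.20462.

\bibitem[FS23]{FS} R.~Frigerio and A.~Sisto, \emph{Central extensions and bounded cohomology}, Ann. H. Lebesgue 6 (2023).

\bibitem[Ger92]{Ger} S.~M. Gersten, \emph{Bounded cocycles and combings of groups}, Internat. J. Algebra Comput. 2 (1992).

\bibitem[Gur26]{Gur} A.~Gurieva, \emph{Self measurable embeddings of mapping class groups}, arXiv:2610.12054.

\bibitem[HS26]{HS} M.~Hagen and A.~Sisto, \emph{Coarse embeddings of products of trees as quasi-isometry invariants}, arXiv:2607.08356.

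\bibitem[Har86]{Har} J.~L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem[Hig61]{Hig} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961).

\bibitem[HO13]{HO} M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

\bibitem[Iva97]{Iva} N.~V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997).

\bibitem[MS17]{MS} J.~Maher and A.~Sisto, \emph{Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings}, arXiv:1701.00253.

\bibitem[Man23]{Man} G.~Mangioni, \emph{Random quotients of mapping class groups are quasi-isometrically rigid}, arXiv:2312.00701.

\bibitem[MM00]{MM} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves II}, Geom. Funct. Anal. 10 (2000), 902--974.

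\bibitem[Sha07]{Sha} K.~J. Shackleton, \emph{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. 230 (2007); arXiv:math/0503199.

\bibitem[Sun20]{Sun} B.~Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020).

\bibitem[Tao25]{Tao} B.~Tao, \emph{An extension theorem for quasimorphisms}, arXiv:2511.21306.

\end{thebibliography}
\end{document}
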